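\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\tA}{\tilde A}

\title[Elliptic regular orbit spaces]{The cohomology of the elliptic regular orbit spaces of all Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every irreducible root system we compute the rational cohomology of the space of regular Weyl group orbits on the tensor product of an elliptic curve with the coroot lattice. We determine its mixed Hodge structure and the action of the mapping class group, describe the cup product, and prove formality. This is the elliptic counterpart of Brieskorn's computation for Artin groups of finite type. In type $E$ it gives the Betti numbers of the discriminant complements of the simple elliptic singularities.
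\end{abstract}

\maketitle

\section*{Introduction}

We compute the rational cohomology of the analogues, for all root systems, of the unordered configuration spaces of an elliptic curve $E$. If $\Phi$ is an irreducible reduced root system with Weyl group $W$ and coroot lattice $Q^\vee$, the space in question is
\[ \cC(\Phi)=\{x\in E\otimes Q^\vee \mid \alpha(x)\ne0 \text{ for all }\alpha\in\Phi\}/W .\]
In type $A_{n-1}$ it consists of the $n$-element subsets of $E$ with sum zero.

These spaces are discriminant complements in weighted projective spaces \cite{Lo76}. The double affine Artin groups are the fundamental groups of Seifert circle bundles over them \cite{vdL,IR}. In type $E$ they parametrize the smoothings of the simple elliptic singularities \cite{Lo78}.

With $\C$ in place of $E$, the cohomology was found by Arnol'd \cite{Ar} in type $A$ and by Brieskorn \cite{Br} in all types. Brieskorn's answer was later explained in terms of involutions by Felder and Veselov \cite{FV} and by Douglass, Pfeiffer and R\"ohrle \cite{DPR}. With $\C^*$ in place of $E$, exceptional types were treated by Looijenga \cite{Lo93} and Bergvall \cite{Be}. In the elliptic case, Bibby \cite{Bi16} and Dupont \cite{Du15} gave a model for the cohomology, and Bibby \cite{Bi18} proved representation stability for the classical series. The Betti numbers of the unordered configuration spaces of $E$ are due to Drummond-Cole and Knudsen \cite{DCK}, Maguire \cite{Ma} and Schiessl \cite{Sc}, and \cite{DCK} also covers the punctured spheres that arise in type $C$. The closest work is that of Pagaria \cite{Pa}, who found the mixed Hodge structure, the mapping class group action and the ring for configurations in $E$, and proved formality. We know of no computation in the remaining types. For every $\Phi$ we obtain:
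\begin{itemize}
\item the mixed Hodge structure and the action of $\SL(\Z)$ (Theorem~\ref{thm:main}),
\item the cup product and formality (Theorem~\ref{thm:ring}),
\item the cohomology of the double affine regular orbit spaces and of the simple elliptic discriminant complements (Corollaries~\ref{cor:vdL} and~\ref{cor:sing}).
\end{itemize}
For example, the Poincar\'e polynomials in types $E_6$, $E_7$, $E_8$ are
\[ 1+3t^5+9t^6,\qquad 1+t^6+9t^7,\qquad 1+6t^8 .\]

The method is to reduce the invariant part of the Bibby--Dupont model to a very small complex, indexed by involutions of $W$ and by $2$-torsion points. Its differentials are then almost all forced by the vanishing theorem for affine varieties, applied to $\Phi$ and to its parabolic subsystems.

We do not reach the hardest problem in this subject, the Betti numbers of the ordered spaces. Integral coefficients and twisted affine types are not treated either. In types $B$, $C$ and $F$ the ring is given as an explicit subalgebra of the model, not by generators and relations.

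Section~\ref{s:model} recalls the model and Section~\ref{s:rep} decomposes its invariants. Section~\ref{s:add} computes the cohomology groups, and Section~\ref{s:ring} treats products and applications.

\section{The Orlik--Solomon model}\label{s:model}

Coefficients are rational unless stated otherwise. Let $\Phi$ have rank $r$, let $V$ be the rational span of the coroots, and let $\Lambda$ be a lattice between $Q^\vee$ and the coweight lattice $P^\vee$. We call $\Lambda=P^\vee$ the \emph{adjoint} lattice. Put
\[ X=E\otimes\Lambda,\qquad U=X\setminus\textstyle\bigcup_{\alpha\in\Phi}\ker\alpha .\]
For $\Lambda=Q^\vee$ we have $H^\bullet(\cC(\Phi))=H^\bullet(U)^W$.

A \emph{layer} is a connected component $L$ of an intersection of the divisors $\ker\alpha$; we include $X$ itself. The roots vanishing on $L$ form a closed subsystem $\Phi_L$, whose rank is the codimension of $L$.

For a root system $\Psi$ of rank $q$, let $\OS^\bullet(\Psi)$ be the Orlik--Solomon algebra of its reflection arrangement. It has generators $e_\alpha=e_{-\alpha}$ and a differential $\partial$ with $\partial e_\alpha=1$. If $q>0$, then $\partial$ is injective on $\OS^q(\Psi)$. We will also use Brieskorn's decomposition
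\[ \OS^{q-1}(\Phi_L)=\bigoplus_{L'}\OS^{q-1}(\Phi_{L'}),\]
where $L$ has codimension $q$ and $L'\supset L$ runs over the layers of codimension $q-1$.

\begin{thm}[\cite{Bi16,Du15}]\label{thm:BD}
The Leray spectral sequence of $U\subset X$ has second page
\[ E_2^{p,q}=\bigoplus_{\operatorname{codim}L=q}H^p(L)\otimes\OS^q(\Phi_L).\]
Up to sign, the component of $d=d_2$ from $L$ to $L'\supset L$ is the Gysin map tensored with the $L'$-component of $\partial$. The sequence degenerates at $E_3$, and $E_3^{p,q}$ is the graded piece of weight $p+2q$ of $H^{p+q}(U)$.
\end{thm}

We write $K^{p,q}=(E_2^{p,q})^W$, and $H^{p,q}$ for the cohomology of $(K,d)$. The roots define a finite map from $U$ to a power of $E\setminus\{0\}$. Hence $U$ is affine, and
\begin{equation}\label{eq:affine}
H^{p,q}=0\quad\text{for }p+q>r .
\end{equation}

The mapping class group $\SL(\Z)$ of $E$ acts on $X$, commutes with $W$ and preserves the orientations of the meridians of the divisors. It therefore acts on $K$, by moving the layers and fixing the generators $e_\alpha$.

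Let $\V_k$ be the $k$-th symmetric power of $H^1(E)$. Let $R$ be the three-dimensional permutation representation on $E[2]\setminus\{0\}$, and let $s$ be the sign character of $\SL(\mathbb F_2)\cong\Sy_3$. We write direct sums and tensor products of representations as sums and products, with $1$ for the trivial representation. Each $K^{p,q}$ is semisimple, because a subgroup of finite index acts on it through an algebraic representation of $\SL$.

\section{Representation theory on the Orlik--Solomon model}\label{s:rep}

\subsection{Special subsystems}
Call a root system $\Psi$ \emph{special} if $-1\in W(\Psi)$. This means that its components have types $A_1$, $B_m$, $C_m$, $D_{2m}$, $E_7$, $E_8$, $F_4$ or $G_2$. We write $\tA_1$ for a component $A_1$ made of short roots.

\begin{thm}[\cite{Br,FV,DPR}]\label{thm:local}
Let $\Psi$ have simple roots $\alpha_1,\dots,\alpha_q$. If $\Psi$ is not special, then $\OS^q(\Psi)^{W(\Psi)}=0$. If $\Psi$ is special, this space is a line, spanned by
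\[ o_\Psi=\sum_{w\in W(\Psi)}w(e_{\alpha_1}\cdots e_{\alpha_q}).\]
\end{thm}

An automorphism $g$ of $\Psi$ thus multiplies $o_\Psi$ by $\epsilon(g)$, the sign of the permutation that it induces on the nodes of the Dynkin diagram.

Let $\Theta\subset\Phi$ be a parabolic subsystem. Let $V^\Theta\subset V$ be the subspace on which $\Theta$ vanishes, let $\Theta^\perp$ be the system of roots orthogonal to $\Theta$, and let $\Lambda_\Theta$ be the image of $\Lambda$ in $V/V^\Theta$. The projection $X\to X_\Theta=E\otimes\Lambda_\Theta$ has connected fibres. For $x\in X_\Theta$ put $\Theta_x=\{\alpha\in\Theta\mid\alpha(x)=0\}$.

\begin{definition}
For a special parabolic subsystem $\Theta$, set
\[ M(\Theta)=\Big(\bigoplus_x\Q\,o_{\Theta_x}\Big)^{W(\Theta)},\qquad
J^\bullet(\Theta)=\Big(\textstyle\bigwedge^\bullet\big((V^\Theta)^*\otimes\V_1\big)\Big)^{W(\Theta^\perp)} .\]
The sum runs over the points $x\in X_\Theta$ for which $\Theta_x$ is special and has the same rank as $\Theta$. The group $\Gamma(\Theta)=N_W(\Theta)/(W(\Theta)\times W(\Theta^\perp))$ acts on both spaces.
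\end{definition}

The group $W(\Theta_x)$ fixes $x$ and contains $-1$, so all these points are $2$-torsion.

\begin{thm}\label{thm:dec}
As representations of $\SL(\Z)$,
\[ K^{p,q}\cong\bigoplus_\Theta\big(M(\Theta)\otimes J^p(\Theta)\big)^{\Gamma(\Theta)},\]
where $\Theta$ runs over the conjugacy classes of special parabolic subsystems of rank $q$.
\end{thm}

\begin{proof}
Let $L$ be a layer, and let $\Theta$ be the set of roots in the span of $\Phi_L$. Then $L$ is the fibre of $X\to X_\Theta$ over a point $x$ with $\Theta_x=\Phi_L$. Translations act trivially on cohomology, so $H^\bullet(L)=\bigwedge^\bullet((V^\Theta)^*\otimes\V_1)$ canonically.

The group $W(\Phi_L)$ fixes $L$ pointwise. By Theorem~\ref{thm:local}, only the summands $H^\bullet(L)\otimes o_{\Phi_L}$ with $\Phi_L$ special contribute to the invariants, and for these $\Theta$ is special too. Collect the layers with a given $\Theta$ and take invariants under $N_W(\Theta)$. The formula follows because $W(\Theta)$ acts trivially on $V^\Theta$, while $W(\Theta^\perp)$ acts trivially on $X_\Theta$ and on $\Theta$.
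\end{proof}

For an irreducible Weyl group of rank $m$, the exterior powers of the reflection representation $V_0$ are absolutely irreducible and pairwise non-isomorphic (Steinberg; see \cite[Theorem 5.1.4]{GP}). Therefore the invariants of $\bigwedge^\bullet(V_0^*\otimes\V_1)$ are
\begin{equation}\label{eq:omega}
\Q[\omega]/(\omega^{m+1}),\qquad\deg\omega=2 .
\end{equation}
Here $\omega$ is the product of the invariant scalar product with the intersection form of $E$. It is fixed by $\SL(\Z)$ and by all automorphisms of the root system. For a reducible system the invariants are the tensor product of the algebras \eqref{eq:omega}, with one generator $\omega_i$ for each component.

\subsection{The modules $M(\Theta)$}

\begin{lemma}\label{lem:M}
If $\Lambda_\Theta$ is adjoint, then $M(\Theta)$ is the tensor product of the modules of the components of $\Theta$, and
\begin{gather*}
M(A_1)=M(B_2)=M(B_3)=1,\qquad M(G_2)=M(D_4)=1+R,\\
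M(C_3)=1+R+s,\qquad M(D_6)=M(E_7)=2+R,\\
M(F_4)=1+2R+s+Rs,\qquad M(E_8)=2+3R .
\end{gather*}
\end{lemma}

\begin{proof}
We have $X_\Theta=\operatorname{Hom}(\Z\Theta,E)$, which gives the first claim. Let $\Psi\subset\Theta$ be a closed special subsystem of full rank, and put $A=\Z\Theta/\Z\Psi$. The points $x$ with $\Theta_x=\Psi$ are the homomorphisms $A\to E[2]$ that kill no root outside $\Psi$. The case $\Psi=\Theta$ contributes $1$.

By the Borel--de Siebenthal classification \cite{BdS}, the proper $\Psi$ are, up to conjugacy, those in Table~\ref{tab:psi} and four more. These four are $A_1^4\subset F_4$, $A_1^7\subset E_7$ and $D_4A_1^4\subset E_8$, with $|A|=8$, and $A_1^8\subset E_8$, with $|A|=16$. In every case $A$ is an elementary abelian $2$-group and each non-zero class contains a root, with the exception of a single class for $A_1^8$. So the four extra subsystems admit no point $x$, and for the others the condition is that $x$ be injective.

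Put $\Gamma_\Psi=N_{W(\Theta)}(\Psi)/W(\Psi)$. The class of $\Psi$ contributes
\[ \big(\Q[\operatorname{Inj}(A,E[2])]\otimes\epsilon\big)^{\Gamma_\Psi}.\]
For the classical $\Theta$, the group $\Gamma_\Psi$ is read off from signed permutations. For the exceptional $\Theta$, it is the group of diagram automorphisms of $\Psi$ that extend to $\Theta$.

If $|A|=2$, the injections span $R$. If $|A|=4$, they span the regular representation of $\Sy_3$. In the latter case $\Gamma_\Psi$ maps onto $\operatorname{Aut}A$, except for $B_2A_1^2$ and $D_6A_1^2$, where its image has order two. This gives the last column of the table.
\end{proof}

\begin{table}[ht]
\[\begin{array}{c|c|c|c|c|c}
\Theta&\Psi&|A|&\Gamma_\Psi&\epsilon&\text{contribution}\\ \hline
B_2&A_1^2&2&\Sy_2&\text{sign}&0\\
B_3&A_1^2\tA_1&2&\Sy_2&\text{sign}&0\\
C_3&C_2A_1&2&1&1&R\\
C_3&A_1^3&4&\Sy_3&\text{sign}&s\\
G_2&A_1\tA_1&2&1&1&R\\
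D_4&A_1^4&2&\Sy_2^2&1&R\\
D_6&D_4A_1^2&2&\Sy_2&1&R\\
D_6&A_1^6&4&\Sy_2^2\rtimes\Sy_3&1&1\\
F_4&B_4,\ C_3A_1&2&1&1&R\text{ each}\\
F_4&B_2A_1^2&4&\Sy_2&\text{sign}&Rs\\
F_4&D_4&4&\Sy_3&\text{sign}&s\\
E_7&D_6A_1&2&1&1&R\\
E_7&D_4A_1^3&4&\Sy_3&1&1\\
E_8&D_8,\ E_7A_1&2&1&1&R\text{ each}\\
E_8&D_6A_1^2&4&\Sy_2&1&R\\
E_8&D_4^2&4&\Sy_3\times\Sy_2&1&1
\end{array}\]
\caption{The proper subsystems $\Psi=\Theta_x$.}\label{tab:psi}
\end{table}

The lattice $P^\vee$ maps onto the coweight lattice of $\Theta$. Hence the index of $\Lambda_\Theta$ in that lattice divides $[P^\vee:Q^\vee]$. For special $\Theta$ the index is also a power of $2$. So $\Lambda_\Theta$ is adjoint when $\Phi$ is $E_6$, $E_8$, $F_4$ or $G_2$, and it has index at most two when $\Phi=E_7$. When the index is two, $X_\Theta$ covers the adjoint torus with kernel $Z\cong E[2]$, and $N_W(\Theta)$ acts trivially on $Z$.

\begin{lemma}\label{lem:E7}
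For $\Phi=E_7$ and $\Lambda=Q^\vee$,
\[ M(D_4A_1)=1+3R,\qquad M(D_6)=2+3R,\qquad M(E_7)=(1+R)(2+R).\]
\end{lemma}

\begin{proof}
In these cases $\epsilon$ is trivial on every $\Gamma_\Psi$. So $M(\Theta)$ is the permutation representation on the $W(\Theta)$-orbits of the lifts of the points found in Lemma~\ref{lem:M}.

Let $\Theta=E_7$. Each $\Gamma_\Psi$ acts freely on the injections, so the stabilizer of an adjoint point is $W(\Psi)$, and this group fixes all four lifts. Thus the orbits above a given adjoint orbit form a $Z$-torsor. The stabilizer in $\Sy_3$ of the adjoint orbit is $\Sy_3$ or $\Sy_2$. It has a fixed point on the torsor, because $H^1(\Sy_3;E[2])=H^1(\Sy_2;E[2])=0$. Hence $M(E_7)$ is $\Q[Z]=1+R$ times the adjoint module.

For $\Theta=D_6$ use standard coordinates $\varepsilon_1,\dots,\varepsilon_6$. The lattice $\Lambda_\Theta$ is a half-spin lattice, and $Z$ consists of the points $z_e=2\varepsilon_5\otimes e$ with $e\in E[2]$. There are three cases.
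\begin{itemize}
\item The subsystem $\Psi=\Theta$ contributes $\Q[Z]=1+R$.
\item For $\Psi=D_4A_1^2$, take the lift $(\varepsilon_5+\varepsilon_6)\otimes e$ with $e\neq0$. The stabilizer of its image preserves $\Lambda_\Theta\otimes e$, and changing the signs of $\varepsilon_4$ and $\varepsilon_5$ translates the lift by $z_e$. So there are two orbits for each $e$. Exactly one of them lies in $\Lambda_\Theta\otimes e$, and the contribution is $2R$.
\item For $\Psi=A_1^6$, take the lift $(\varepsilon_3+\varepsilon_4)\otimes e+(\varepsilon_5+\varepsilon_6)\otimes e'$ with $e,e'$ a basis of $E[2]$. Sign changes translate it by $z_e$ and by $z_{e'}$, so the contribution is $1$.
\end{itemize}

Finally, realize $\Theta=D_4A_1$ inside $D_6$, with $D_4$ in the last four coordinates. Again $\varepsilon_5\notin\Lambda_\Theta$. The first two cases above apply to $\Psi=\Theta$ and $\Psi=A_1^5$, and give $(1+R)+2R$.
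\end{proof}

\subsection{The invariant complex in type $E$}
The special parabolic subsystems correspond to the involutions of $W$, and their normalizers are known \cite{Ho,Se}. Apart from $\emptyset$ and $\Phi$, the triples $(\Theta,\Theta^\perp;\Gamma(\Theta))$ are the following. In types $E_7$ and $E_8$ one must also exchange $\Theta$ and $\Theta^\perp$.
\begin{align*}
E_6:\quad&(A_1,A_5;1),\ (A_1^2,A_3;\Sy_2),\ (A_1^3,A_1;\Sy_3),\ (D_4,\emptyset;\Sy_3);\\
E_7:\quad&(A_1,D_6;1),\ (A_1^2,D_4A_1;\Sy_2),\ (A_1^3,D_4;\Sy_3),\ (A_1^3,A_1^4;\Sy_3);\\
E_8:\quad&(A_1,E_7;1),\ (A_1^2,D_6;\Sy_2),\ (A_1^3,D_4A_1;\Sy_3),\\
&(A_1^4,A_1^4;\Sy_4),\ (D_4,D_4;\Sy_3).
\end{align*}
When $\Gamma(\Theta)=\Sy_k$ with $k\ge2$, it acts on the diagram of $\Theta$ by permuting $k$ nodes. These are either $k$ components $A_1$ or $k$ end nodes of a component of type $D$. In types $E_7$ and $E_8$ the same holds for $\Theta^\perp$, which spans $V^\Theta$.

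In type $E_6$, the part of $V^\Theta$ orthogonal to $\Theta^\perp$ is a line with trivial action for $\Theta=A_1^2$. For $\Theta=A_1^3$ and $\Theta=D_4$ it is the reflection representation of $\Sy_3$.

\begin{lemma}\label{lem:sign}
In type $E$, the group $\Gamma(\Theta)$ acts on $M(\Theta)$ by the sign character.
\end{lemma}

\begin{proof}
If $\Theta=A_1^k$, the points $x$ are the origin or the elements of $Z$. They are fixed, so the claim is Theorem~\ref{thm:local}.

The remaining cases with $\Gamma(\Theta)\ne1$ are $D_4$, $D_4A_1$, and $D_6\subset E_8$. Here $\Lambda_\Theta$ is adjoint except for $D_4A_1\subset E_7$; for $D_4\subset E_7$ this follows from its invariance under triality. The group $\Gamma(\Theta)$ preserves each $W(\Theta)$-orbit of points $x$. Indeed, in the adjoint case an orbit is determined by the type of $\Theta_x$ and the image of $x$ in $E[2]$. In the other case, $Z$ is fixed pointwise, and the two orbits attached to $e\neq0$ are distinguished by whether they lie in $\Lambda_\Theta\otimes e$.

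In suitable coordinates and modulo $W(\Theta)$, a transposition of $\Gamma(\Theta)$ is the sign change of one coordinate of the component of type $D$. This normalizes each subsystem in Table~\ref{tab:psi} written in those coordinates, as well as $\Theta$, and exchanges exactly two nodes. Since $\epsilon$ is trivial on $\Gamma_\Psi$, the transposition acts by $-1$.
\end{proof}

\begin{cor}\label{cor:KE}
For $\Lambda=Q^\vee$, the non-zero terms $K^{p,q}$ with $q\ge2$ are
\begin{align*}
E_6:\quad&K^{2,3}=K^{4,3}=\V_2,\qquad K^{2,4}=(1+R)\V_2;\\
E_7:\quad&K^{2,5}=1+3R,\qquad K^{0,6}=K^{2,6}=2+3R,\qquad K^{0,7}=(1+R)(2+R);\\
E_8:\quad&K^{2,6}=K^{0,7}=K^{2,7}=2+R,\qquad K^{0,8}=2+3R .
\end{align*}
For $E_7$ with the adjoint lattice, the non-zero terms lie in the same bidegrees.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:dec} and Lemma~\ref{lem:sign}, we need the sign-isotypic part of $J(\Theta)$. Consider first $E_7$ and $E_8$, and use \eqref{eq:omega}.
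\begin{itemize}
\item If $\Gamma(\Theta)\ne1$ preserves each component of $\Theta^\perp$, it acts trivially on $J(\Theta)$ and there is no contribution.
\item If it permutes $k\ge3$ components $A_1$, every monomial in the $\omega_i$ is fixed by a transposition. Again there is no contribution.
\item If it exchanges two components $A_1$, the sign part is spanned by $\omega_1-\omega_2$. This happens for $D_4A_1\subset E_7$ and $D_6\subset E_8$.
\item Otherwise $\Gamma(\Theta)=1$. Then either $\Theta=\Phi$, or $\Theta^\perp=A_1$ and $J(\Theta)=\langle1,\omega\rangle$.
\end{itemize}

In $E_6$, the group $\Gamma(A_1^2)$ acts trivially on $J(A_1^2)$. If $P$ is the reflection representation of $\Sy_3$, the sign part of $\bigwedge^\bullet(P\otimes\V_1)$ is $\bigwedge^2P\otimes\V_2$, in degree two. So $D_4$ contributes $M(D_4)\V_2$, and $A_1^3$ contributes $\V_2\otimes\langle1,\omega\rangle$. Lemmas~\ref{lem:M} and~\ref{lem:E7} finish the computation.
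\end{proof}

\section{The additive structure in every type}\label{s:add}

As in \cite{Pa}, we record the cohomology in a Hodge polynomial whose coefficients are representations. A term $F\V_k\,u^iv^w$, where $F$ factors through $\Sy_3$, stands for a summand of $H^i$ of weight $w$. As a Hodge structure this summand is $F\otimes\operatorname{Sym}^kH^1(E)$, Tate twisted to weight $w$. Put $z=uv^2$ and
\[ G_i=\sum_{a+2b=i}\textstyle\bigwedge^aR\cdot S^bR .\]
Pagaria \cite[Theorem 3.3]{Pa} showed that the unordered configuration space $C_n(E)$ has Hodge polynomial $(1+\V_1uv+u^2v^2)P_n$, where
\[ P_n=\sum_{0\le2i\le n-1}\V_i\,u^{2i}v^{3i}+\sum_{3\le2i+1\le n-1}\V_{i-1}\,u^{2i+1}v^{3i+1}.\]

\begin{thm}\label{thm:main}
Each $H^i(\cC(\Phi))$ is a direct sum of pure Hodge structures that are semisimple representations of $\SL(\Z)$. The Hodge polynomial is given by the following list, in which $k=\lfloor n/2\rfloor$.
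\begin{align*}
A_{n-1},\ n\text{ odd}:\quad&P_n\\
A_{n-1},\ n\text{ even}:\quad&P_n+R\V_{k-1}\,u^{n-1}v^{3k-1}\\
B_n,\ n\ge3:\quad&1+z+R\,S^{k-1}(1+s)\,z^{n-1}+R\,S^k(1+s)\,z^n\\
C_n,\ n\ge2:\quad&\textstyle\sum_{i=0}^nG_iz^i+\sum_{i=0}^{n-2}G_iz^{i+1}\\
D_n,\ n\ge5\text{ odd}:\quad&1+u^3v^4+\V_1S^{k-1}R\,u^{n-1}v^{2n-3}+\V_1S^kR\,u^nv^{2n-1}\\
D_n,\ n\ge4\text{ even}:\quad&1+u^3v^4+S^{k-2}R\,u^{n-1}v^{2n-4}+R(1+s^{k-1})z^{n-1}\\
&\quad+\big(S^kR+R(1+s^k)\big)z^n\\
E_6:\quad&1+\V_2\,u^5v^8+R\V_2\,u^6v^{10}\\
E_7:\quad&1+z^6+R^2z^7\\
E_8:\quad&1+2Rz^8\\
F_4:\quad&1+z+z^2+(R+s)z^3+R(1+s)z^4\\
G_2:\quad&1+z+Rz^2
\end{align*}
\end{thm}

\begin{remark}
The extra term in type $A$ shows that the algebra $B$ of \cite[Theorem 1.2]{Pa} computes the cohomology of ordered configurations modulo translation, not that of configurations with sum zero. For $n=2$ the latter space is $E\setminus E[2]$. The results of \cite{Pa} on $C_n(E)$ are not affected.
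\end{remark}

\subsection{Some differentials}
For exceptional $\Phi$ and $\Theta$ of rank one, $\Lambda_\Theta$ is adjoint and $\Theta^\perp$ is irreducible of rank $r-1$. So $K^{\bullet,0}=\Q[\omega]/(\omega^{r+1})$, and $K^{\bullet,1}$ has one copy $o\cdot\Q[\omega]/(\omega^r)$ for each root length. The class $do$ is represented by a non-zero effective invariant divisor. By the projection formula,
\begin{equation}\label{eq:rows}
d(o\,\omega^j)=c\,\omega^{j+1}\quad\text{with }c\ne0 .
\end{equation}

\begin{lemma}\label{lem:onto}
The differential $K^{0,r-1}\to K^{2,r-2}$ is surjective for $\Phi=E_7$ and $\Phi=E_8$.
\end{lemma}

\begin{proof}
Let $\Theta'\subset\Theta\subset\Phi$ be $D_4A_1\subset D_6\subset E_7$ or $D_6\subset E_7\subset E_8$. Let $K_\Theta$ be the invariant complex of the pair $(\Theta,\Lambda_\Theta)$. Pulling back along $X\to X_\Theta$ and averaging over $W$ gives a chain map $K_\Theta\to K$.

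We have $K_\Theta^{2,r-2}=M(\Theta')\,\omega_1$ and $K^{2,r-2}=M(\Theta')(\omega_1-\omega_2)$. By Lemma~\ref{lem:sign}, the chain map sends $m\,\omega_1$ to a non-zero multiple of $m(\omega_1-\omega_2)$. It is therefore surjective in this bidegree, and it suffices to prove the claim for $K_\Theta$.

The system $\Theta$ has rank $r-1$, so $K_\Theta$ is exact in bidegree $(2,r-2)$ by \eqref{eq:affine}. It remains to see that $K_\Theta^{4,r-3}=0$. For $\Theta=E_7$ this is in Corollary~\ref{cor:KE}.

For $\Theta=D_6$, the special parabolic subsystems of rank four are $D_4$ and $A_1^4$. Each is normalized by an element of $W(D_6)$ that acts on its module $M$ by $-1$. For $D_4$, change the sign of one coordinate inside it and one outside it. For $A_1^4=D_2\times A_1\times A_1$, exchange the last two factors. On the other hand $J^4$ is the top cohomology of an abelian surface, on which automorphisms act trivially. So there are no invariants.
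\end{proof}

For $F_4$, the pairs $(\Theta,\Theta^\perp)$ other than the trivial ones are $(A_1,C_3)$, $(\tA_1,B_3)$, their reverses, $(A_1\tA_1,A_1\tA_1)$ and $(B_2,B_2)$. All the groups $\Gamma(\Theta)$ are trivial \cite{Ho,Se}. Put $M_3=M(B_3)+M(C_3)=2+R+s$. By Theorem~\ref{thm:dec}, the complex $K$ in positive weight is the sum of the following complexes. Each row starts at $p=0$, and integers denote trivial representations.
\begin{equation}\label{eq:F4}
\begin{array}{ll}
\text{weight }2:&2\to1\\
\text{weight }4:&2\to2\to1\\
\text{weight }6:&M_3\to3\to2\to1\\
\text{weight }8:&M(F_4)\to M_3\to2\to2\to1
\end{array}
\end{equation}

\begin{lemma}\label{lem:F4}
For $\Phi=F_4$ we have $H^{p,q}=0$ whenever $p>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:affine} and \eqref{eq:rows}, only the bidegrees $(2,1)$ and $(2,2)$ need attention. The spaces of cocycles there have dimensions one and two.

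In $\OS^\bullet(B_2)$, let $a$ and $b$ be the sums of the generators for long and for short roots. Then $o_{B_2}$ is proportional to $ab$, and $\partial(ab)=2b-2a$. So the differential of the orbit sum of $o_{B_2}$, restricted to a long mirror, is a non-zero multiple of the class of an effective divisor. Hence $H^{2,1}=0$.

Now let $\Psi$ be $B_3$ or $C_3$. The element $\partial o_\Psi$ is non-zero, invariant and $\partial$-closed. It is a combination of the orbit sums of $o_{B_2}$ and $o_{A_1\tA_1}$. The first of these is not $\partial$-closed, so the second has a non-zero coefficient.

Let $L'$ be the layer through the origin with $\Phi_{L'}=A_1\tA_1$. It is an abelian surface, and $\Phi_{L'}^\perp$ has one long and one short root line. Among the layers through the origin, $L'$ contains exactly one of type $B_3$ and one of type $C_3$, and they lie along these two lines. Their classes in $H^2(L')$ are non-zero multiples of $\omega_1$ and $\omega_2$. The differentials of the orbit sums of $o_{B_3}$ and $o_{C_3}$ are thus linearly independent, and $H^{2,2}=0$.
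\end{proof}

\subsection{Configurations with coefficients}
For the classical series it is quicker to use configuration spaces of curves. Let $Y$ be a smooth complex curve and $\cL$ a rank one local system of finite order on $Y$. Write $\cL^{(n)}$ for the descent of $\cL^{\boxtimes n}$ to $C_n(Y)$. The next lemma is a twisted form of the complex in \cite{Kn}.

\begin{lemma}[\cite{Ge,Pe}]\label{lem:conf}
There is a natural spectral sequence, compatible with Hodge weights, converging to $H^\bullet_c(C_n(Y);\cL^{(n)})$. Its first page is the part of size $n$ of the graded symmetric algebra
\[ \operatorname{Sym}\big(H_c^\bullet(Y;\cL)\oplus H_c^{\bullet-1}(Y;\cL^2)\big),\]
where the two summands have sizes $1$ and $2$. The differential $d_j$ raises the number of generators of size $2$ by $j$, and $d_1$ is induced by the cup product.
\end{lemma}

\begin{proof}
The cited papers resolve the extension by zero of $\cL^{\boxtimes n}$ from the ordered configuration space to $Y^n$. The terms are the restrictions of $\cL^{\boxtimes n}$ to the diagonals, tensored with the duals of the corresponding top Orlik--Solomon spaces. Take $\Sy_n$-invariants in the resulting spectral sequence. By Theorem~\ref{thm:local}, only the partitions with blocks of size at most two survive.
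\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Type $E$.} By Corollary~\ref{cor:KE} we have $K^{\bullet,2}=0$. So, by \eqref{eq:rows}, the rows $q=0,1$ contribute only $H^{0,0}=1$.

For $E_6$, no differential enters or leaves $K^{2,3}$, and $K^{2,4}\to K^{4,3}$ is surjective by \eqref{eq:affine}. Hence $H^{2,3}=\V_2$ and $H^{2,4}=R\V_2$.

For $E_7$ and $E_8$, the map $K^{0,r}\to K^{2,r-1}$ is surjective by \eqref{eq:affine}, and $K^{0,r-1}\to K^{2,r-2}$ is surjective by Lemma~\ref{lem:onto}. The kernels are $R^2$ and $1$ for $E_7$, and $2R$ and $0$ for $E_8$.

\emph{Types $F_4$ and $G_2$.} For $F_4$, Lemma~\ref{lem:F4} shows that $H^{0,q}$ is the alternating sum of the corresponding row of \eqref{eq:F4}. For $G_2$ the rows are $2\to1$ and $M(G_2)\to2\to1$. They are exact for $p>0$ by \eqref{eq:affine} and \eqref{eq:rows}.

\emph{Type $A_{n-1}$.} Translating a configuration with sum zero gives a covering $E\times\cC(\Phi)\to C_n(E)$. It is the pull-back of multiplication by $n$ along the sum map. With complex coefficients, therefore,
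\[ H^\bullet(E)\otimes H^\bullet(\cC(\Phi))=\bigoplus_{\cL^n=1}H^\bullet(C_n(E);\cL^{(n)}).\]
The trivial system gives $P_n$. A non-trivial rank one system on $E$ has no cohomology. So, by Lemma~\ref{lem:conf}, another $\cL$ contributes only if $\cL^2=1$ and $n=2k$.

In that case there are no generators of size $1$, and hence no differentials. The generators of size $2$ are two odd classes and the even space $\V_1$. By Poincar\'e duality the contribution is
\begin{multline*}
\V_{k-1}u^{n-1}v^{3k-1}+(\V_k+\V_{k-2})u^nv^{3k}+\V_{k-1}u^{n+1}v^{3k+1}\\
=(1+\V_1uv+u^2v^2)\,\V_{k-1}u^{n-1}v^{3k-1},
\end{multline*}
with $\V_{-1}=0$. The three systems of order two are permuted like the non-zero points of $E[2]$, which gives the factor $R$.

\emph{Types $B_n$, $C_n$, $D_n$.} Identify $E[2]$ with the branch locus of $E\to\PP^1=E/\{\pm1\}$. Let $T$ be $\{0\}$, $E[2]$ and $\emptyset$ in types $B$, $C$ and $D$ respectively. The regular points of $E\otimes\Z^n$ are those lying over ordered configurations in $\PP^1\setminus T$. For $S\subset E[2]$ of even cardinality, let $\cL_S$ be the rank one system on $\PP^1\setminus S$ with monodromy $-1$ around each point of $S$. We claim that
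\begin{equation}\label{eq:sectors}
H_c^\bullet(\cC(\Phi))=\bigoplus_{\substack{S\subset E[2]\setminus T\\ |S|\text{ even}}}H_c^\bullet\big(C_n(\PP^1\setminus(S\cup T));\cL_S^{(n)}\big).
\end{equation}

In type $C$ we have $Q^\vee=\Z^n$, and the claim is clear. In types $B$ and $D$, the covering $E\otimes Q^\vee\to E^n$ is the pull-back of multiplication by $2$ along the sum map. The direct image of $\Q$ is thus the sum of the four systems $\cL^{\boxtimes n}$ with $\cL^2=1$, and $W$ acts trivially on their fibres at the origin.

The direct image of $\cL$ on $\PP^1$ has an invariant part $\cL_S$ with $0\notin S$, and an anti-invariant part $\cL_{E[2]\setminus S}$, both extended by zero. Invariants under all sign changes retain only the $n$-th external power of the first part. Invariants under even sign changes retain the $n$-th external powers of both. This proves \eqref{eq:sectors}.

We now apply Lemma~\ref{lem:conf} to $Y=\PP^1\setminus(S\cup T)$.

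Suppose first that $S\cup T\ne\emptyset$ and $S\ne E[2]$. Every generator then has degree equal to its size plus half its weight. So all differentials vanish, and the summand of $H^i$ has weight $2i$. In size $2$ there are the even space $H^1_c(Y)$ and an odd class $c\in H_c^2(Y)$. The cases are as follows.
\begin{itemize}
\item Let $S=\emptyset$ and $T=E[2]$. Then $H^1_c(Y)=R$. In size $1$ there are an odd copy of $R$ and one even class. This gives the formula in type $C$.
\item Let $S=\emptyset$ and $T=\{0\}$. In size $1$ there is one even class, and we get $1+z$.
\item Let $|S|=2$ and $T=\{0\}$. In size $1$ there is one odd class, the stalk of $\cL_S$ at $0$. The stabilizer of $S$ fixes this class and acts on $H^1_c(Y)$ by $1+s$. The three choices of $S$ give $R\,S^k(1+s)z^n+R\,S^{k-1}(1+s)z^{n-1}$.
\item Let $|S|=2$ and $T=\emptyset$. There is no generator of size $1$, so $n=2k$. The stabilizer of $S$ acts on the line $H^1_c(Y)$ by $1$ if $0\in S$, and by $s$ otherwise. The six choices of $S$ give $R(1+s^k)z^n+R(1+s^{k-1})z^{n-1}$.
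\end{itemize}

Two summands remain, both in type $D$. Let $S=\emptyset$. The configurations through $\infty$ form a smooth divisor $C_{n-1}(\C)$ in $C_n(\PP^1)$, with complement $C_n(\C)$. The logarithmic differential of the discriminant has a non-zero residue along this divisor. The Gysin sequence then gives $1+u^3v^4$.

Let $S=E[2]$. The generators of size $1$ are the odd space $\V_1=H^1(E)$, and those of size $2$ are $R$ and $c$. Since $\bigwedge^3\V_1=0$, only $d_1$ can be non-zero. It sends $\bigwedge^2\V_1$ onto $\Q c$, by the intersection form of $E$. The homology is therefore
\[ S^\bullet R\otimes\big(\Q\oplus\V_1\oplus\V_1c\oplus(\textstyle\bigwedge^2\V_1)c\big).\]
The four summands have (size, degree, weight) equal to $(0,0,0)$, $(1,1,1)$, $(3,4,3)$ and $(4,5,4)$, while $R$ has $(2,2,0)$. Taking the part of size $n$ and applying Poincar\'e duality gives the remaining terms in type $D$.

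Finally, in the exceptional types each $H^i$ is pure. In the classical types the same is true of each summand indexed by $\cL$ or by $S$. These decompositions respect the Hodge structure, and $\SL(\Z)$ permutes their summands. This proves the first assertion.
\end{proof}

\section{The cup product and formality}\label{s:ring}

Let $\mathcal A_n$ be the free graded-commutative algebra on $\V_1$ in degree $2$ and one class in degree $3$, modulo all elements of degree at least $n$. By \cite[Theorems 3.3 and 4.1, Corollary 4.3]{Pa}, the space $C_n(E)$ is formal, with cohomology ring $H^\bullet(E)\otimes\mathcal A_n$.

The product on $E_2^{0,\bullet}$ is explicit. An element of $\OS^q(\Phi_L)$ and an element of $\OS^{q'}(\Phi_{L'})$ multiply to the sum of their products in $\OS^{q+q'}(\Phi_{L''})$, over the components $L''$ of $L\cap L'$ of codimension $q+q'$.

\begin{thm}\label{thm:ring}
The space $\cC(\Phi)$ is formal over $\Q$ for every $\Phi$. Its cohomology ring is as follows.
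\begin{enumerate}
\item In type $A_{n-1}$ it is $\mathcal A_n\oplus N$. Here $N=0$ for $n$ odd and $N=R\V_{k-1}$, in degree $n-1$, for $n=2k$. The product of $N$ with any class of positive degree is zero.
\item In types $D$, $E$ and $G$, all products of classes of positive degree vanish.
\item In types $B$, $C$ and $F$, it is the subalgebra $\ker d\subset K^{0,\bullet}$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:formal}
Let $f\colon\mathcal M\to\mathcal B$ be a morphism of minimal Sullivan algebras that is injective on cohomology. Assume that $\mathcal M$ is formal and that $H^{>r}(\mathcal B)=0$. Let $N$ be a graded complement to the image of $H^\bullet(\mathcal M)$. Suppose that $N$ lies in degrees $\ge a$ and $\mathcal M^{>0}$ in degrees $\ge b$, where $2a>r$ and $a+b>r$. Then $\mathcal B$ is formal, and $H^\bullet(\mathcal B)=H^\bullet(\mathcal M)\oplus N$ with $N\cdot H^{>0}(\mathcal B)=0$.
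\end{lemma}

\begin{proof}
Let $I$ be the sum of $\mathcal B^{>r}$ and a complement to the cocycles in $\mathcal B^r$. It is an acyclic differential ideal. Make $\mathcal M\oplus N$ into a differential algebra by setting $dN=0$ and $N\cdot N=N\cdot\mathcal M^{>0}=0$.

The map $f$, together with a linear choice of cocycles representing $N$, gives a map $\mathcal M\oplus N\to\mathcal B/I$. It is multiplicative because $\mathcal B/I$ vanishes above degree $r$, and it is a quasi-isomorphism. A quasi-isomorphism $\mathcal M\to H^\bullet(\mathcal M)$ extends to $\mathcal M\oplus N\to H^\bullet(\mathcal M)\oplus N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Let $\mathcal B$ be the minimal model of $\cC(\Phi)$. By Theorem~\ref{thm:main}, Lemma~\ref{lem:formal} applies in the following cases, which prove (2) and formality in those types:
\begin{itemize}
\item in type $E$, with $\mathcal M=\Q$ and $a=5,6,8$ respectively;
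\item in type $D_n$, with $\mathcal M$ an exterior algebra on one class of degree $3$ and $a=n-1$;
\item in type $G_2$, with $\mathcal M$ an exterior algebra on one class of degree $1$ and $a=2$.
\end{itemize}

In type $A_{n-1}$ we have $C_n(E)=(E\times\cC(\Phi))/E[n]$. The cohomology of $E$ is represented by translation-invariant forms. So a model of $C_n(E)$ is the tensor product of $H^\bullet(E)$ with a model $\mathcal M$ of $\cC(\Phi)/E[n]$, which we take to be minimal. Thus $H^\bullet(\mathcal M)=\mathcal A_n$. Moreover $\mathcal M$ is a retract of a formal algebra, hence formal \cite{FOT}. Lemma~\ref{lem:formal} applies with $a=r=n-1$ and gives (1).

In types $B$, $C$ and $F$, Theorem~\ref{thm:main} shows that $H^{p,q}=0$ for $p>0$. The Leray spectral sequence is multiplicative, so (3) follows.

For formality in these types we use the purity argument of \cite{Br,Du16}. Choose a $W$-equivariant smooth compactification of $U$ with normal crossings boundary. By \cite{De}, the global logarithmic $i$-forms are closed and map isomorphically onto $F^iH^i(U;\C)$. The space $H^i(U)^W$ has weight $2i$, hence Hodge type $(i,i)$. So the invariant logarithmic forms are a subalgebra of the invariant de Rham complex, with zero differential, and the inclusion is a quasi-isomorphism. Formality over $\C$ implies formality over $\Q$ \cite{FOT}.
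\end{proof}

Let $X_\Phi$ be van der Lek's regular orbit space for the untwisted affine root system attached to $\Phi$. Its fundamental group is the double affine Artin group \cite{vdL,IR}.

\begin{cor}\label{cor:vdL}
As graded vector spaces, $H^\bullet(X_\Phi)\cong H^\bullet(\cC(\Phi))\otimes H^\bullet(S^1)$. In types $A$ and $C$ this is the rational cohomology of the double affine Artin group.
\end{cor}

\begin{proof}
Up to homotopy, $X_\Phi$ is the quotient by $W$ of the restriction to $U$ of an equivariant circle bundle on $E\otimes Q^\vee$ \cite[\S3]{IR}. The Euler class of this bundle is invariant, so it is a multiple of $\omega$. The removed divisor represents a non-zero multiple of $\omega$, so $\omega$ vanishes on $U$. The first claim now follows from the Gysin sequence. In types $A$ and $C$ the space $X_\Phi$ is aspherical by \cite[Theorem A]{IR}.
\end{proof}

\begin{cor}\label{cor:sing}
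For $r=6,7,8$, consider the space $\C^{r+1}$ of negative weight deformations of a simple elliptic singularity $\tilde E_r$. The complement of the discriminant has Poincar\'e polynomial
\[ (1+t)(1+3t^5+9t^6),\qquad(1+t)(1+t^6+9t^7),\qquad(1+t)(1+6t^8)\]
respectively.
\end{cor}

\begin{proof}
By Looijenga \cite{Lo78}, the quotient of the complement by the weighted action of $\C^*$ is $\cC(E_r)$. The stabilizers are finite, and the logarithmic differential of the discriminant restricts non-trivially to each orbit. The rational Leray--Hirsch theorem and Theorem~\ref{thm:main} give the result.
\end{proof}

\end{document}
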